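# Discerning Solution Concepts When the Distribution of Shocks Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev and Salcedo (2019) show that, in binary games of complete information with normal payoff shocks, the data reveal whether a given rationalizable solution concept generated them. This paper removes normality. With two players, the payoffs, the joint distribution of the shocks, and the distribution of play are identified whenever the shocks have a density. No moment, smoothness, or completeness condition is needed. Hence every solution concept nested in rationalizability is discernible. With three or more players that statement is false. It is restored, for arbitrary dependence among the shocks, if the marginal distributions have exponential tails and at most two of their characteristic functions have zeros. Examples show that "two" cannot be replaced by "three", nor exponential tails by any finite number of moments.

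**Keywords:** Discrete games · Rationalizability · Nonparametric identification · Deconvolution

**JEL classification:** C14 · C57 · C72

## 1. Introduction

Actions in a discrete game can be correlated because the players' unobserved payoffs are correlated, or because of how the players resolve strategic uncertainty. A researcher who wants to know whether firms play Nash equilibria has to separate the two. Kashaev and Salcedo (2019), henceforth KS, call a solution concept *discernible* if the data determine whether it holds. Their main result (Theorem 4.3) is that every solution concept nested in rationalizability is discernible, given player-specific covariates with full support, an exclusion restriction, and jointly normal shocks.

Normality reduces the dependence among the shocks to a correlation matrix. The appendix of KS replaces it with tail conditions, a linear dependence structure, and bounded completeness, but dependence is still described by one number for each pair of players. This leaves open whether solution concepts are discerned by the data or by the model of dependence.

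I keep the other assumptions of KS and treat the distribution of the shocks as an unknown nonparametric object. With two players, nothing beyond the existence of a density is needed. With more players, it suffices that the marginal distributions have exponential tails and that at most two of their characteristic functions have zeros. This covers normal, logistic, Gumbel, and Laplace marginals joined by any copula with a density, so it contains the theorem of KS. The condition involves only the marginals, which are always identified, and competing explanations of the data need not be assumed to satisfy it.

One would like to have no condition for any number of players. I show that this is impossible. In one three-player example, discernibility fails for shocks that are arbitrarily close to normal. In another, it fails although bounded completeness holds and the shocks have any prescribed number of moments.

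Earlier nonparametric results on the joint distribution of the shocks, such as Berry and Tamer (2006) and Fox and Lazzati (2017), assume pure-strategy equilibrium. Bajari, Hong, and Ryan (2010) allow mixed equilibria but take the distribution as known. Aradillas-López and Tamer (2008) and Kline (2015) study identification under rationalizability, and Kline identifies the distribution under either pure-strategy equilibrium or independence. I know of no earlier result that recovers an unrestricted joint distribution under a solution concept weaker than pure-strategy equilibrium.

The identification of payoffs from extreme covariate values follows Tamer (2003) and KS. The remaining problem is to factor several convolutions that share an unknown kernel. Eliminating the kernel by comparing two convolutions is a standard device in multichannel blind deconvolution (Xu et al., 1995), where one usually assumes that the channels have no common factor. Here strict dominance takes the place of that assumption.

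## 2. Motivating Example

Two firms decide whether to enter a market. Firm $i$ earns $y_i(v_i-y_{-i})$, where $v_i=z_i-e_i$, the covariate $z_i$ is observed, and the shocks $(e_1,e_2)$ have an unknown density $f$. Rationalizability determines the outcome unless $v\in[0,1]^2$. If $h_{00}(v)$ is the probability that neither firm enters at such a $v$, then

$$
\Pr(\text{no entry}\mid z)=\Pr(e_1>z_1,\ e_2>z_2)+\int_{[0,1]^2}h_{00}(v)f(z-v)\,dv .
$$

Under pure-strategy equilibrium the integral vanishes, and the data display the joint distribution of the shocks. Under mixed equilibrium or rationalizability it need not vanish. Frequent empty markets might then reflect a common cost shock or a failure to coordinate, and the two explanations call for different policies.

The monopoly outcomes tell them apart. A change in the dependence between the shocks would have to be offset by a change in behavior inside the square. To leading order, the same offsetting function must serve for both monopolies once it is measured from firm 1's entry threshold. When firm 1 is the monopolist, that threshold is the left edge of the square, so the function vanishes to the left of zero. When firm 2 is the monopolist, the threshold is the right edge, so the function vanishes to the right of zero. Hence there is no offset.

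A third firm changes this. Two firms can face multiplicity however profitable the third is, so the multiplicity region is unbounded. Behavior that oscillates along this region can hide three-way dependence among the shocks.

## 3. Framework

### 3.1. Payoffs

There are $n\ge2$ players with actions $y_i\in\{0,1\}$. The game has complete information, and player $i$'s payoff is

$$
y_i\,(\alpha_{i,y_{-i}}+\beta_iz_i-e_i).
$$

The researcher observes $y$ and $z$, but not $e$. KS allow everything to depend on further covariates. I condition on these and suppress them. Write

$$
v_i=\beta_iz_i-e_i,\qquad c_i(y_{-i})=-\alpha_{i,y_{-i}},\qquad \sigma_i=2y_i-1 .
$$

Thus $y_i$ is a best response to $y_{-i}$ exactly when $\sigma_i(v_i-c_i(y_{-i}))\ge0$.

**Assumption 1.** The support of $z$ is $\mathbb R^n$, and $\beta_i\ne0$ for every $i$.

**Assumption 2.** The vector $e$ is independent of $z$, and its distribution $F$ has a density. The location and scale of each $e_i$ are normalized.

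Any fixed normalization will do, such as quartiles $\pm1$, or mean zero and variance one. I use only that an increasing affine map between two normalized distributions is the identity. The parameter is $\theta=(\alpha,\beta,F)$.

### 3.2. Distribution of Play

**Assumption 3 (Exclusion restriction).** There is a measurable function $h=(h_y)_y$, the *distribution of play*, such that the probability of outcome $y$ given $(z,e)$ is $h_y(v)$.

The data are the outcome probabilities

$$
p_y(z)=(h_y*F)(\beta_1z_1,\dots,\beta_nz_n).
$$

These functions are continuous, so Assumption 1 makes them known on all of $\mathbb R^n$. The distribution of $v$ has the same null sets as Lebesgue measure. I do not distinguish distributions of play that agree almost everywhere.

### 3.3. Solution Concepts

A *solution concept* $S$ assigns a set $S(\theta)$ of distributions of play to each $\theta$. Rationalizability, $S_R$, requires $h(v)$ to be supported on rationalizable outcomes. The Nash concept, $S_N$, requires $h(v)$ to be a mixture of pure or mixed equilibria.

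**Assumption 4 (Rationalizability).** $h\in S_R(\theta)$.

The identification proofs use only two rounds of elimination of dominated actions. Fix $L$ larger than every $|c_i(y_{-i})|$. Two rounds imply the following property.

> **(D)** If $h_y(v)>0$, then for each $i$ there is a profile $\tilde y$ that agrees with $y$ at every $j\neq i$ with $|v_j|>L$ and satisfies $\sigma_i(v_i-c_i(\tilde y_{-i}))\ge0$.

In particular, $h_y$ vanishes outside the orthant $\{v:\sigma_jv_j\ge-L\text{ for all }j\}$. Apart from ties, the outcome is determined when $|v_j|>L$ for all but one player.

## 4. Discernibility of Rationalizable Solution Concepts

### 4.1. Definition of Discernibility

Let $\Psi$ be the set of pairs $(\theta,h)$ that satisfy Assumptions 1–4. An object is *identified* at $(\theta,h)$ if it takes the same value at every member of $\Psi$ that generates the same data. The next definition is due to KS.

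**Definition 1.** A solution concept $S$ is *discernible* relative to $\Psi'\subseteq\Psi$ if no two members $(\theta,h)$ and $(\theta',h')$ of $\Psi'$ with $h\in S(\theta)$ and $h'\notin S(\theta')$ generate the same data.

### 4.2. Identification of the Parameters and the Distribution of Play

**Proposition 4.1.** *At every member of $\Psi$, the coefficients $\alpha$ and $\beta$ and the joint distribution of each pair $(e_i,e_j)$ are identified.*

For two players this identifies $\theta$. For more players I use the following condition.

**Assumption 5.**

1. There is $\eta>0$ such that $E\exp(\eta|e_i|)<\infty$ for every $i$.
2. For all but at most two players, the characteristic function of $e_i$ has no real zeros.

**Proposition 4.2.** *At every member of $\Psi$ that satisfies Assumption 5, $F$ is identified.*

Both propositions are proved in Appendix A. To recover $h$ from $\theta$, KS use bounded completeness, which for a location family means that the characteristic function has no zeros (see Mattner, 1993). Strict dominance makes this unnecessary.

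**Proposition 4.3.** *If $(\theta,h)$ and $(\theta,h')$ belong to $\Psi$ and generate the same data, then $h=h'$.*

*Proof.* The function $M=h_y-h'_y$ is bounded, vanishes outside an orthant, and satisfies $M*F=0$. Choose $\delta>0$ so that the characteristic function of $F$ has no zeros on $[-3\delta,3\delta]^n$. Let $q(v)=\prod_j(\sin(\delta v_j)/v_j)^2$, whose Fourier transform is supported in $[-2\delta,2\delta]^n$.

For $\xi\in(-\delta,\delta)^n$, Wiener's lemma (B.1) gives an integrable $k$ with $q(v)e^{i\xi\cdot v}=(F*k)(v)$. Therefore

$$
\int M(v)q(v)e^{-i\xi\cdot v}\,dv=(M*F*k)(0)=0 .
$$

So the Fourier transform of the integrable function $Mq$ vanishes on a cube. Because of the orthant support, this transform is, in each variable, the continuous boundary value of a function holomorphic in a half-plane. Schwarz reflection, applied one variable at a time, shows that it vanishes everywhere. Since $q>0$ almost everywhere, $M=0$. ∎

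### 4.3. Discernible Solution Concepts

Let $\Psi^*$ consist of the members of $\Psi$ that satisfy Assumption 5.

**Theorem 4.4.** *Let $(\theta,h)\in\Psi$, and suppose that $n=2$ or that $F$ satisfies Assumption 5. Then no other member of $\Psi$ generates the same data. Consequently, every solution concept nested in $S_R$ is discernible relative to $\Psi$ when $n=2$, and relative to $\Psi^*$ for every $n$.*

*Proof.* Propositions 4.1 and 4.2 identify $\theta$, and Proposition 4.3 then identifies $h$. Hence the data determine whether $h\in S(\theta)$. ∎

**Corollary 4.5.** *Nash equilibrium is discernible relative to $\Psi$ when $n=2$, and relative to $\Psi^*$ for every $n$.*

Propositions 4.1 and 4.3 also give discernibility, for every $n$, within any family of distributions whose members are determined by their bivariate marginals. The multivariate Student family is an example that violates Assumption 5.

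The next result shows that neither part of Assumption 5 can be dropped.

**Proposition 4.6.** *Let $n\ge3$. In each of the following cases there are two members of $\Psi$ that generate the same data, have smooth positive shock densities, and have different distributions of play.*

1. *Both satisfy part 1 of Assumption 5, and exactly three marginal characteristic functions have zeros.*
2. *Both have joint characteristic functions without real zeros, and finite moments up to any prescribed order.*

*In each case, some solution concept nested in $S_R$ is not discernible.*

## 5. Beyond Rationalizability and Full Support

KS also consider maxmin behavior, and collusive behavior that maximizes total payoffs. Both reduce to the case already treated.

**Corollary 5.1.** *Replace Assumption 4 by the requirement that play is rationalizable, maxmin, or collusive. If $n=2$ or Assumption 5 holds, then $\beta$, $F$, and $h$ are identified.*

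*Proof.* Maxmin play is rationalizable once $\alpha_{i,y_{-i}}$ is replaced by its minimum over $y_{-i}$. A collusive outcome is a Nash equilibrium once $\alpha_{i,y_{-i}}$ is replaced by the change in $\sum_jy_j\alpha_{j,y_{-j}}$ caused by $i$'s entry. Apply Theorem 4.4 to the modified payoffs. ∎

Kline (2016) and Kashaev (2018) study games with bounded covariates. Here the support condition can be relaxed without parametrizing $F$.

**Corollary 5.2.** *Restrict attention to shocks that are the sum of an arbitrary random vector and an independent nondegenerate normal vector. Then Theorem 4.4 holds if the support of $z$ merely contains an open set.*

*Proof.* Each $p_y$ is the convolution of a bounded function with a normal density, so it is real analytic. Its values on an open set determine it on $\mathbb R^n$. Moreover, $v$ has a positive density. Full support was used for nothing else. ∎

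## 6. Conclusion

In two-player games, the discernibility of solution concepts owes nothing to the shape of the distribution of the shocks. In larger games some restriction is unavoidable, but one on the marginal distributions suffices.

Two questions remain open for $n\ge3$. My results do not settle the case of shocks that have all moments but no exponential moment. Also, Proposition 4.6 refutes the discernibility of all solution concepts at once, but it does not show that Nash equilibrium in particular can fail to be discernible.

## Appendix A. Omitted Proofs

A hat denotes the Laplace transform, $\hat G(s)=\int e^{-s\cdot v}G(v)\,dv$, and likewise for measures. Primed objects belong to a second model that generates the same data. The classical results (B.1)–(B.7) are stated in Appendix B.

### A.1. Two-Player Games

**Lemma A.1.** *Let $n=2$. Let $g$ and $g'$ be distributions of play that satisfy (D) with the same thresholds. If $F$ and $F'$ are probability measures with $g_y*F=g'_y*F'$ for every $y$, then $F=F'$.*

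*Proof.* By (D), $g_y$ is the indicator of the quadrant
$$\{v:\sigma_1(v_1-c_1(y_2))>0,\ \sigma_2(v_2-c_2(y_1))>0\}$$
plus a bounded function $G_y$ supported in $[-L,L]^2$. Hence the distribution $\sigma_1\sigma_2\,\partial_1\partial_2g_y$ has compact support. Its transform is the entire function

$$
a_y(s)=e^{-s_1c_1(y_2)-s_2c_2(y_1)}+\sigma_1\sigma_2\,s_1s_2\,\hat G_y(s).\tag{1}
$$

The hypothesis gives $a_y\hat F=a'_y\hat F'$ on $i\mathbb R^2$. All four factors equal one at the origin. So near the origin, $r=a_y/a'_y$ is holomorphic and does not depend on $y$. By (1), $r(s_1,0)=1$.

Suppose that $r\not\equiv1$, and write $r-1=s_2^k\rho(s_1)+O(s_2^{k+1})$ with $k\ge1$ and $\rho\not\equiv0$. Comparing coefficients of $s_2^k$ in $a_y-a'_y=(r-1)a'_y$ gives

$$
\rho(s_1)=s_1\int e^{-s_1x}m_y(x)\,dx,
$$

where

$$
m_y(x)=\sigma_1\sigma_2\int\frac{(-v_2)^{k-1}}{(k-1)!}\,(g_y-g'_y)\big(x+c_1(y_2),v_2\big)\,dv_2 .
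$$

Each $m_y$ is bounded and has compact support. Since $\rho$ does not depend on $y$, neither does $m_y$, up to null sets.

Take $y_1=1$ and let $y_2$ minimize $c_1$. By (D), $m_y(x)=0$ for $x<0$. Now take $y_1=0$ and let $y_2$ maximize $c_1$. By (D), $m_y(x)=0$ for $x>0$. Thus $\rho\equiv0$, a contradiction.

It follows that $a_y=a'_y$. This function is nonzero on a dense subset of $i\mathbb R^2$, so $\hat F=\hat F'$ there. By continuity, $F=F'$. ∎

Larger games reduce to pairs of players by averaging. For $\varepsilon>0$ and $v''=(v_3,\dots,v_n)$, let $\pi_\varepsilon(v'')=\prod_{k\ge3}\varepsilon e^{-\varepsilon v_k}1\{v_k>0\}$ and

$$
h^\varepsilon_{y_1y_2}(v_1,v_2)=\int h_{(y_1,y_2,1,\dots,1)}(v_1,v_2,v'')\,\pi_\varepsilon(v'')\,dv''.
$$

**Lemma A.2.** *Along some sequence $\varepsilon\to0$, the functions $h^\varepsilon$ and $h'^{\,\varepsilon}$ converge weak-star in $L^\infty$ to distributions of play $g$ and $g'$. These satisfy (D) in the two-player games in which all other players enter. If $h_y*F=h'_y*F'$ for all $y$, then $g_y*F_{12}=g'_y*F'_{12}$ for all $y$, where $F_{12}$ is the distribution of $(e_1,e_2)$.*

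*Proof.* The limits exist by weak-star compactness. When $v_k>L$ for all $k\ge3$, the corresponding slice of $h$ is a two-player distribution of play satisfying (D). The mass that $\pi_\varepsilon$ gives to the other slices tends to zero. Nonnegativity, summation to one, and vanishing on a given set all pass to the limit, which proves the claim about (D).

The $\pi_\varepsilon$-average of $h_{(y_1,y_2,1,\dots,1)}*F$ differs from $h^\varepsilon_{y_1y_2}*F_{12}$ by at most

$$
\int\|\pi_\varepsilon(\cdot+e'')-\pi_\varepsilon\|_1\,dF(e),
$$

which tends to zero by dominated convergence. Since $F_{12}$ has a density, $h^\varepsilon*F_{12}\to g*F_{12}$ pointwise. The same holds for the primed model. ∎

### A.2. Proof of Proposition 4.1

The limit of $\Pr(y_i=1\mid z)$ as $z_i\to\infty$ reveals the sign of $\beta_i$. Fix $y_{-i}$ and send $\sigma_j\beta_jz_j\to\infty$ for all $j\ne i$. By (D), the probability that $i$ enters tends to $F_i(\beta_iz_i+\alpha_{i,y_{-i}})$, where $F_i$ is the c.d.f. of $e_i$. Thus

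$$
F_i(\beta_iz_i+\alpha_{i,y_{-i}})=F'_i(\beta'_iz_i+\alpha'_{i,y_{-i}})\quad\text{for all }z_i .
$$

The normalization gives $F_i=F_i'$, $\beta=\beta'$, and $\alpha=\alpha'$. Hence $h_y*F=h'_y*F'$ for all $y$. Now apply Lemmas A.2 and A.1 to each pair of players. ∎

### A.3. Proof of Proposition 4.2

Let $n\ge3$. By Proposition 4.1, both models have the same thresholds and the same marginals, and $h_y*F=h'_y*F'$. By Assumption 5 and Hölder's inequality, $\hat F$ and $\hat F'$ are holomorphic on a strip $\{\max_j|\operatorname{Re}s_j|<\eta/n\}$.

On the tube $T_y=\{s:\sigma_j\operatorname{Re}s_j>0\text{ for all }j\}$, define the holomorphic function

$$
A_y(s)=\hat h_y(s)\prod_j\sigma_js_j ,
$$

which is not identically zero. Fubini's theorem gives $A_y\hat F=A'_y\hat F'$ where $T_y$ meets the strip. So the formulas

$$
r=\hat F'/\hat F\ \text{ on the strip},\qquad r=A_y/A'_y\ \text{ on }T_y
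$$

define one meromorphic function on a connected tube whose convex hull is $\mathbb C^n$. By (B.2), $r$ extends meromorphically to $\mathbb C^n$. Let $Z$ be the set where $r$ is not holomorphic. Then $A'_y=0$ on $Z\cap T_y$.

I will show that $r$ does not depend on $s_i$ if the characteristic function of $e_i$ has no real zeros. This suffices. Indeed, $r$ then depends on at most two variables $s_j,s_k$, so $r=\hat F'_{jk}/\hat F_{jk}=1$ by Proposition 4.1.

Take $i=1$. From now on write $s$ for the first variable and $t=(t_2,\dots,t_n)$ for the others, with $|t|=\max_j|t_j|$. Expand

$$
f(s,t):=r(s,t)-1=\sum_{m,\gamma}f_{m\gamma}s^mt^\gamma
$$

near the origin, and let $|\gamma|=\sum_j\gamma_j$. Since $f(0)=0$, a change in the unit of payoffs ensures $\sum2^{m+|\gamma|}|f_{m\gamma}|\le1$. For $\mu\ge0$, consider the property

$$
(\mathrm P_\mu)\qquad f_{m\gamma}=0\ \text{ whenever }\ |\gamma|<\mu m .
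$$

It implies that $f$ is holomorphic near the set $\{|t|\le1,\ |s||t|^\mu\le1\}$ and that $|f|\le1$ on this set. Property $(\mathrm P_0)$ is trivial. The plan is to prove $(\mathrm P_1)$, then $(\mathrm P_{4/3})$, and then independence of $s$.

**Step 1 (Two regions without poles).** Choose $y^+$ with $y_1^+=1$ and $c_1(y^+_{-1})$ minimal. Choose $y^-$ with $y^-_1=0$ and $c_1(y^-_{-1})$ maximal. Put

$$
W^\pm=\{t:\sigma_j(y^\pm)\operatorname{Re}t_j>0\text{ for all }j\ge2\},\qquad
\kappa(s)=\frac{|s|}{|\operatorname{Re}s|},\qquad \kappa(t)=\prod_{j\ge2}\frac{|t_j|}{|\operatorname{Re}t_j|}.
$$

Let $y=y^\pm$ and $c=c_1(y_{-1})$. By (D), $h_y$ vanishes unless $\sigma_1(v_1-c)\ge0$ and $\sigma_jv_j\ge-L$ for all $j\ge2$. It equals one if $\sigma_1(v_1-c)>0$ and $\sigma_jv_j>L$ for all $j\ge2$.

The latter orthant contributes $e^{-sc}(1+O(|t|))$ to $A_y$. On the rest of the support, some $v_j$ with $j\ge2$ lies in $[-L,L]$. Integrating absolute values over that part gives

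$$
|e^{sc}A_y(s,t)-1|\le C|t|\kappa(s)\kappa(t)\qquad\text{on }T_y\cap\{|t|\le1\}.
$$

The same holds for $A'_y$. Hence, for some $c_0\in(0,1)$, $f$ is holomorphic and $|f|\le1$ on both regions

$$
\Omega^\pm=\{\pm\operatorname{Re}s>0,\ t\in W^\pm,\ |t|\kappa(s)\kappa(t)<c_0\}.
$$

It follows that $Z$ misses the axis $\{t=0\}$. For imaginary $s$, this is because $\hat F(s,0)\ne0$. Suppose instead that $(s^0,0)\in Z$ with $\pm\operatorname{Re}s^0>0$. The set $Z$ meets the axis in a discrete set, since $0\notin Z$. Fix a real vector $d\in W^\pm$. Hurwitz's theorem, applied to a local equation of $Z$, gives points $(s_\varepsilon,\varepsilon d)\in Z$ with $s_\varepsilon\to s^0$ as $\varepsilon\downarrow0$. They eventually lie in $\Omega^\pm$, a contradiction.

Consequently, each series $\sum_mf_{m\gamma}s^m$ is entire.

**Step 2 (The Borel transform).** Define

$$
b(x,t)=\sum_\gamma b_\gamma(x)t^\gamma,\qquad b_\gamma(x)=\sum_mf_{m\gamma}\frac{x^m}{m!}.
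$$

By Step 1, each $b_\gamma$ is entire of exponential type zero. I claim that $(\mathrm P_\mu)$ implies, for $|t|\le1$,

$$
|b(x,t)|\le\exp(|x||t|^\mu)\qquad(x\in\mathbb C),\tag{2}
$$

$$
|b(x,t)|\le C\log(2+|x||t|^\mu)\,\exp\big(C|x||t|^{1+\mu}\kappa(t)\big)\qquad(\pm x>0,\ t\in W^\pm).\tag{3}
$$

Inequality (2) follows term by term. For (3), take $x>0$; the other sign is symmetric. Let $\varrho=|t|^\mu$ and $\delta=2|t|\kappa(t)/c_0$. If $\delta\ge1$, then (2) suffices. Otherwise write

$$
b(x,t)=\frac1{2\pi i}\oint_{|u|=\varrho}f(1/u,t)\,e^{xu}\,\frac{du}{u}.
$$

The function $f(1/u,t)$ is holomorphic and bounded by one both for $|u|\ge\varrho$ and in the sector $\operatorname{Re}u\ge\delta|u|>0$. Push the part of the circle inside this sector inward to radius $\min(\varrho,1/x)$, joining it to the remaining arc along the sides of the sector.

On the inner arc, $|e^{xu}|\le e$. On the rest of the contour, $|e^{xu}|\le e^{x\delta\varrho}$. The integral of $|du/u|$ is at most $C\log(2+x\varrho)$. This proves (3).

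**Step 3 (Proof of $(\mathrm P_1)$).** Assume $(\mathrm P_\mu)$ with $\mu<1$. Fix a real $d\in W^\pm$ with $|d|\le1$ and a number $a\in(1/2,1)$. For $\pm x\ge1$, put $R=|x|^{-1/(1+\mu)}$ and consider $\zeta\mapsto b(x,\zeta d)$ on the disc $|\zeta|\le R$.

By (2), this function is bounded by $e^{1/R}$. By (3), it is bounded by $C\log(2+|x|)$ on the sector $|\arg\zeta|\le\pi-\pi/(2a)$. The complementary sector has opening $\pi/a$. So (B.3) bounds the function by $C\log(2+|x|)$ on the whole disc $|\zeta|\le R^{1+1/a}$. Cauchy's estimates give

$$
\Big|\sum_{|\gamma|=k}b_\gamma(x)d^\gamma\Big|\le C\log(2+|x|)\,|x|^{\lambda k},\qquad \lambda=\frac{1+1/a}{1+\mu}.
$$

Since $d$ ranges over an open set, each $b_\gamma$ with $|\gamma|=k$ obeys a bound of the same form on the real line. By (B.4), it is a polynomial, and its degree is at most $\lambda|\gamma|$. Letting $a\to1$ yields $(\mathrm P_{(1+\mu)/2})$. Iterating from $\mu=0$ yields $(\mathrm P_1)$.

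**Step 4 (The coordinate planes).** Fix $j\ge2$, and write $t''$ for the coordinates of $t$ other than $t_j$. I claim that for every $K\ge1$ there are $T,\varepsilon,C>0$ such that

$$
|f_{m\gamma}|\le C\,T^{-m}(T/K)^{\gamma_j}\varepsilon^{-|\gamma''|}\qquad\text{for all }m,\gamma.\tag{4}
$$

By Cauchy's estimates, it is enough to show that $Z$ misses the compact set $\{|s|\le T,\ |t_j|\le K/T,\ t''=0\}$. Take $j=2$.

Let $a'_y$, for $y\in\{0,1\}^2$, be the functions (1) attached to the limit $g'$ of Lemma A.2. Along the sequence in that lemma,

$$
A'_{(y,1,\dots,1)}(s,t_2,\varepsilon,\dots,\varepsilon)\longrightarrow a'_y(s,t_2)
$$

locally uniformly where $\sigma_1\operatorname{Re}s>0$ and $\sigma_2\operatorname{Re}t_2>0$. Indeed, the left side equals $\sigma_1\sigma_2st_2$ times the transform of a function that is supported in a fixed quadrant and lies uniformly within $O(\varepsilon)$ of $h'^{\,\varepsilon}_y$.

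The set $\mathcal C=Z\cap\{t''=0,\ |t_2|<1\}$ is empty or a complex curve. It misses both $\{s=0\}$ and $\{t_2=0\}$, so neither coordinate is constant on any of its components. By the open mapping theorem, the points with $\operatorname{Re}s\ne0$ and $\operatorname{Re}t_2\ne0$ are dense in $\mathcal C$.

By Hurwitz's theorem, each such point is a limit of points of $Z$ with $t''=(\varepsilon,\dots,\varepsilon)$, where $\varepsilon$ runs through our sequence. The function $A'_{(y,1,\dots,1)}$ vanishes at these points, for the $y$ that matches the signs of $\operatorname{Re}s$ and $\operatorname{Re}t_2$. Therefore $\prod_ya'_y=0$ on $\mathcal C$.

Let $R(s)\le1$ be the largest radius such that $\{s\}\times\{|t_2|<R(s)\}$ misses $\mathcal C$. By (B.5), $-\log R$ is subharmonic. By $(\mathrm P_1)$, the subharmonic function $\varphi(s)=-\log(|s|R(s))$ is nonpositive on $\{|s|>1\}$.

As $s\to\infty$ along the imaginary axis, the Riemann–Lebesgue lemma gives $\hat G'_y(s,t_2)\to0$ uniformly for $|t_2|\le1$. By (1), for any fixed $K$, no $a'_y$ vanishes on $\{|t_2|\le K/|s|\}$ once such an $s$ is large. So $\varphi\to-\infty$ along the imaginary axis. By (B.6), $\varphi(s)\to-\infty$ as $|s|\to\infty$.

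Thus, for large $T$, we have $R>K/T$ on the circle $|s|=T$. The maximum principle extends this to the disc, which proves (4).

**Step 5 (Proof of $(\mathrm P_{4/3})$).** For integers $q\ge0$ and $w=(w_2,\dots,w_n)$, define

$$
B_q(w)=\sum_{|\gamma|\ge q}f_{|\gamma|-q,\gamma}\,\frac{w^\gamma}{(|\gamma|-q)!}.
$$

By $(\mathrm P_1)$, we have $b(1/\varepsilon,\varepsilon w)=\sum_{q\ge0}\varepsilon^qB_q(w)$. Put $N=2+|w|$. By (2), this function of $\varepsilon$ is bounded by $e^N$ on $|\varepsilon|\le1/N$. Hence $|B_q(w)|\le N^qe^N$, and $B_q$ is entire of exponential type.

Now let $w\in W^+$ and $\varepsilon_0=1/(N^2\kappa(w))$. By (3), the same function of $\varepsilon$ is bounded by $C\log N$ on $(0,\varepsilon_0]$. Apply (B.3) to the disc of radius $\varepsilon_0$ slit along this segment. It gives the bound $C\log N$ on the disc $|\varepsilon|\le\varepsilon_0/N^2$. Hence

$$
|B_q(w)|\le C\log N\,\big(N^4\kappa(w)\big)^q\qquad(w\in W^+).\tag{5}
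$$

In particular, $B_q$ has polynomial growth on a translate of $i\mathbb R^{n-1}$. By (B.4), it is the Laplace transform of a compactly supported distribution $\nu$.

Fix $j$ and a multi-index $\gamma''$ in the other variables. Since $K$ is arbitrary in (4), the function $w_j\mapsto\partial^{\gamma''}B_q|_{w''=0}$ has exponential type zero. This function is the transform of the projection of $(-x'')^{\gamma''}\nu$ onto the $x_j$-axis. By (B.4), that projection is supported at zero.

So $\nu$ annihilates the product of any polynomial in $x''$ with any test function of $x_j$ supported away from zero. Polynomials are dense in $C^\infty$, and thus $\nu$ is supported in $\{x_j=0\}$. This holds for every $j$, so $\nu$ is supported at the origin and $B_q$ is a polynomial.

For real $w$ we have $\kappa(w)=1$, so (5) shows that $\deg B_q\le4q$. Therefore $f_{m\gamma}\ne0$ implies $|\gamma|\le4(|\gamma|-m)$, which is $(\mathrm P_{4/3})$.

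**Step 6 (Independence of $s$).** Fix a real $d\in W^+$ with $|d|\le1$, and let $g(s,\zeta)=f(s,\zeta d)$. Fix angles $\phi_0=4\pi/9<\phi_1<\pi/2$. For a small $\varepsilon_1>0$, let $\Sigma$ be the sector $\{|\arg\zeta|<\phi_0,\ 0<|\zeta|<\varepsilon_1\}$. By Steps 1 and 5, for $\zeta\in\Sigma$ the function $g$ is holomorphic and bounded by one both for $|\arg s|\le\phi_1$ and for $|s|\le|\zeta|^{-4/3}$.

Let $Q=\{s\neq0:|\arg s|>\phi_0\}$ and $E(s)=\exp(-(1-s)^{7/8})$. Since $\tfrac78(\pi-\phi_0)<\tfrac\pi2$, there is $c>0$ such that $|E(s)|\le C\exp(-c|s|^{7/8})$ on $\overline Q$. For $p\in Q$ and $\zeta\in\Sigma$, define the holomorphic function

$$
I(p,\zeta)=\frac1{2\pi i\,E(p)}\int_{\partial Q}\frac{g(s,\zeta)E(s)}{s-p}\,ds .
$$

Fix $p$, and apply Cauchy's formula on $Q\cap\{|s|<|\zeta|^{-4/3}\}$. The circular arc and the omitted tails of $\partial Q$ are exponentially small. For some $c'>0$, this gives

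$$
I(p,\zeta)-g(p,\zeta)=O\big(\exp(-c'|\zeta|^{-7/6})\big)\qquad\text{as }\zeta\to0\text{ in }\Sigma.
$$

The opening of $\Sigma$ is $8\pi/9>6\pi/7$. By (B.7), $I(p,\zeta)=g(p,\zeta)$ whenever $|p|<|\zeta|^{-4/3}$.

Now fix $\zeta\in(0,\varepsilon_1)$. The meromorphic function $g(\cdot,\zeta)$ agrees with $I(\cdot,\zeta)$ on an open subset of $Q$, and hence on all of $Q$. It is therefore entire. It is bounded for $|\arg s|\le\phi_1$, and the integral shows that it is $O(\exp|1-s|^{7/8})$ elsewhere. The remaining sector has opening less than $10\pi/9<8\pi/7$. By (B.7), $g(\cdot,\zeta)$ is bounded, and so it is constant.

The points $\zeta d$ obtained in this way fill an open subset of $\mathbb R^{n-1}$. Hence $f_{m\gamma}=0$ for all $m\ge1$, as required. ∎

### A.4. Proof of Proposition 4.6

It suffices to treat $n=3$, since further players can be given independent normal shocks and no strategic interactions. The two models will share their marginals. So the normalization in Assumption 2 can be restored at the end by a common affine change of each shock, absorbed into $\alpha$ and $\beta$.

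Let $\beta_i=1$. Let $c_i(y_{-i})=2\pi$ if $i$'s opponents choose different actions, and $c_i(y_{-i})=0$ otherwise. Put $I_{-1}=(-\infty,0)$, $I_0=[0,2\pi]$, and $I_1=(2\pi,\infty)$, with indicators $\chi_{-1},\chi_0,\chi_1$. Player $i$ has a strictly dominant action exactly when $v_i\notin I_0$.

Let $M_y$ be the set of $v$ such that at least two coordinates lie in $I_0$ and $y$ gives the remaining player her dominant action, if she has one. The outcome $y$ is rationalizable throughout $M_y$.

For positive integers $J$ and $\omega$, define

$$
P(s)=\prod_{l=1}^J\Big(1+\frac{s^2}{l^2\omega^2}\Big),\qquad \mathcal P=P(\partial_1)P(\partial_2)P(\partial_3),\qquad\Delta=\partial_1\partial_2\partial_3 .
$$

**Lemma A.3.** *For every $J$ and all large $\omega$, there are a rationalizable distribution of play $H$ and functions $X=(X_y)_y$ with the following properties.*

1. *$\mathcal PX=\Delta H$ and $\sum_yX_y=0$.*
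2. *$X_y$ vanishes outside $M_y$, and $H_y\ge1/16$ almost everywhere on $M_y$.*
3. *For $0\le m<2J$, the function $\Delta^mX$ is bounded and nonzero.*

*Proof.* Let $U(x)$ be $(1-\cos\omega x)^J$ divided by its mean, and let $V=1-U$. Then $P(\partial)U=1$ and $P(\partial)V=0$. Since $U$ vanishes to order $2J$ at $0$ and $2\pi$, we have $P(\partial)(U\chi_a)=\chi_a$ for $a=-1,0,1$.

Fix a smooth function $\lambda$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define

$$
W_1=-\lambda V,\qquad W_0=0,\qquad W_{-1}=-(1-\lambda)V,\qquad N_a=U\chi_a-W_a .
$$

These functions have the following properties.

- They have bounded derivatives up to order $2J$, and $\sum_aN_a=1$ and $\sum_aW_a=-V$.
- The function $W_a$ is supported in $I_0\cup I_a$, and the derivative of $N_a$ is supported in $I_0$.
- By Leibniz's rule, $\psi_a:=P(\partial)W_a$ is supported in $I_0$ and is $O(1/\omega)$. Moreover, $P(\partial)N_a=\chi_a-\psi_a$.

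Let $H^0$ be the distribution of play that is uniform over rationalizable outcomes. Almost everywhere on each cell $I_{a_1}\times I_{a_2}\times I_{a_3}$, it takes a constant value $H^0(a)$. Also $H^0_y\ge1/8$ on $M_y$. With the $i$th factor of each product evaluated at $v_i$, put

$$
Y_y=\sum_aH_y^0(a)\big[N_{a_1}N_{a_2}N_{a_3}+W_{a_1}N_{a_2}N_{a_3}+N_{a_1}W_{a_2}N_{a_3}+N_{a_1}N_{a_2}W_{a_3}\big],
$$

and define $H=\mathcal PY$ and $X=\Delta Y$. Then $\mathcal PX=\Delta H$. Since $\sum_yY_y=1-\sum_iV(v_i)$, we get $\sum_yH_y=1$ and $\sum_yX_y=0$.

Each term of $X_y$ has two factors supported in $I_0$ and a third supported in $I_0\cup I_{a_i}$, for a cell with $H_y^0(a)>0$. So $X_y$ vanishes outside $M_y$.

Expand $H^0$ using $\chi_a=(\chi_a-\psi_a)+\psi_a$. The difference $H^0_y-H_y$ consists of the terms with at least two factors $\psi$. It therefore also vanishes outside $M_y$, and it is $O(\omega^{-2})$. For large $\omega$, $H$ is thus a rationalizable distribution of play and property 2 holds.

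Finally, $\Delta^mX=\Delta^{m+1}Y$ is bounded for $m<2J$. It is nonzero because $\mathcal P\Delta^mX_{111}=\Delta^{m+1}H_{111}$. The right side is nonzero, since $H_{111}$ is supported in an orthant and has a nonzero Laplace transform. ∎

By the lemma, adding small multiples of the functions $\Delta^mX$ to $H$ produces rationalizable distributions of play. Fix a small $\tau>0$ and put $h'=H+\tau X$. Let $\phi$ be the standard normal density on $\mathbb R^3$, and identify distributions with their densities.

**Case 1.** Take $J=1$, $\omega\geq2$, and $h=H$. Define

$$
F'=\mathcal P\phi=\phi(e)\prod_{i=1}^3\Big(1+\frac{e_i^2-1}{\omega^2}\Big),\qquad F=F'+\tau\Delta\phi=F'-\tau e_1e_2e_3\,\phi(e).
$$

Both are positive probability densities for small $\tau$, and both approach $\phi$ as $\omega\to\infty$ and $\tau\to0$. They have Gaussian tails. Their common marginal characteristic function is $(1-\xi^2/\omega^2)e^{-\xi^2/2}$, which vanishes at $\pm\omega$. Moreover,

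$$
h'*F'=(\mathcal PH+\tau\Delta H)*\phi=h*F .
$$

**Case 2.** Fix an integer $j>3$, a multiple $m$ of four with $m\ge j+2$, and $J$ with $2J>m$. Let $\mathcal D=\mathcal P+\tau\Delta$, so that $\mathcal DX=\Delta h'$.

The Fourier symbol of $\Delta$ is $\delta(\xi)=-i\xi_1\xi_2\xi_3$, and that of $\mathcal P$ is real. So the symbol $D$ of $\mathcal D$ satisfies $|D|\ge\tau|\delta|$. Off the set $\{\delta=0\}$, the derivatives of $\delta^m/D$ of order at most $j$ are bounded by a polynomial times $|\delta|^{m-j-1}$. Extended by zero, $\delta^m/D$ is therefore $C^j$ with polynomially bounded derivatives.

Let $k$ be the function with Fourier transform $e^{-|\xi|^2/2}\delta^m/D$. It is real, it satisfies $\mathcal Dk=\Delta^m\phi$, and it and all its derivatives are $O((1+|e|)^{-j})$.

Let $G$ be the trivariate Student density with $j-3$ degrees of freedom. It is comparable to $(1+|e|)^{-j}$, and its characteristic function is positive. For small $\varepsilon>0$, define

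$$
F=G*\phi,\qquad F'=F+\varepsilon\,G*\Delta k,\qquad h=h'+\varepsilon\Delta^mX .
$$

Since $|G*\Delta k|\le CF$ and $\int\Delta k=0$, both $F$ and $F'$ are smooth positive probability densities. They have finite moments of every order below $j-3$.

Where $\delta=0$, their Fourier transforms agree, so they have the same marginals. Elsewhere, the transform of $F'$ is that of $F$ times $(D+\varepsilon\delta^{m+1})/D$. The numerator has imaginary part
$$-\xi_1\xi_2\xi_3\big(\tau+\varepsilon(\xi_1\xi_2\xi_3)^m\big)\ne0.$$
So neither characteristic function has a real zero. Finally,

$$
h'*\Delta k=\Delta h'*k=\mathcal DX*k=X*\mathcal Dk=\Delta^mX*\phi ,
$$

and hence $h'*F'=h'*F+\varepsilon\Delta^mX*F=h*F$.

In both cases $h\ne h'$ by Lemma A.3. The solution concept $S(\theta)=\{h\}\cap S_R(\theta)$ holds in one model and fails in the other, so it is not discernible. ∎

## Appendix B. Auxiliary Results

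The proofs use the following classical facts.

**(B.1) Wiener's lemma** (Rudin, 1962, Chapter 7). Let $f,q\in L^1(\mathbb R^n)$. If the Fourier transform of $q$ has compact support, and that of $f$ has no zeros on this support, then $q=f*k$ for some $k\in L^1(\mathbb R^n)$.

**(B.2) Extension from tubes** (Bochner, 1938; Kajiwara and Sakai, 1967). Let $B\subseteq\mathbb R^n$ be open and connected. Every meromorphic function on $\{\operatorname{Re}s\in B\}$ extends meromorphically to $\{\operatorname{Re}s\in\operatorname{conv}B\}$. The set where a meromorphic function is not holomorphic is empty or a complex hypersurface.

**(B.3) Two-constants theorem** (Ransford, 1995, Section 4.3). Let $g$ be holomorphic near a closed circular sector with vertex $0$, radius $R$, and opening $\pi/a\le2\pi$. Suppose that $|g|\le B$ on the two sides and $|g|\le Be^N$ throughout, where $N\geq0$. Then $|g(\zeta)|\le B\exp(2N(|\zeta|/R)^a)$ on the sector. The exponent comes from the harmonic measure of the arc, which is at most $\frac4\pi\arctan((|\zeta|/R)^a)$.

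**(B.4) Paley–Wiener–Schwartz theorem** (Schwartz, 1966, Chapter VII). An entire function of exponential type on $\mathbb C^d$ with polynomial growth on a translate of $i\mathbb R^d$ is the Laplace transform of a compactly supported distribution. If $d=1$ and the type is zero, the distribution is supported at the origin and the function is a polynomial. After a rotation, the last conclusion also holds under polynomial growth on the real line.

**(B.5) Hartogs radius** (Hörmander, 1990, Section 2.6). Let $\mathcal C$ be a closed complex curve in $\mathbb C\times\{|t|<1\}$ that misses $\{t=0\}$. Let $R(s)\le1$ be the radius of the largest disc $\{s\}\times\{|t|<R(s)\}$ that misses $\mathcal C$. Then $-\log R$ is subharmonic, because the complement of $\mathcal C$ is pseudoconvex.

**(B.6) Rays are not thin** (Ransford, 1995, Sections 3.6 and 3.8). If $\varphi$ is subharmonic and bounded above on $\{|s|>1\}$, then its upper limit at infinity equals its upper limit along any ray.

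**(B.7) Phragmén–Lindelöf theorems** (Titchmarsh, 1939, Chapter 5). Suppose that a function is holomorphic near a closed infinite sector of opening less than $\pi/a$, is bounded on the sides, and is $O(\exp(C|s|^a))$. Then it is bounded on the sector. Suppose that a function is holomorphic on a sector with vertex $0$ and opening greater than $\pi/k$, and is uniformly $O(\exp(-c|\zeta|^{-k}))$ as $\zeta\to0$ for some $c>0$. Then it vanishes identically.
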